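\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\rr}{\mathfrak{r}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{$\Sigma$-factorization in a torus and Laurent series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of C\^amara and Malheiro that every invertible H\"older function on the pullback of the real line to a torus $\Sigma$ has a holomorphic $\Sigma$-factorization with explicit factors. The outer factors are found by solving two linear equations for each Fourier coefficient, and the middle factor by evaluating one invariant on linear functions. Neither theta functions nor Cauchy kernels on $\Sigma$ are needed. The meromorphic $\Sigma$-factorization is obtained in the same way, and the least possible degree of the middle factor is determined.
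\end{abstract}

\section{Introduction}

Fix $\mu\in\,]0,1[$, write $\G\mathcal A$ for the group of units of an algebra $\mathcal A$, and put $\rr(\xi)=(\xi-i)/(\xi+i)$. A zero-free $\mu$-H\"older function on the extended real line $\dot{\mathbb R}$ has a \emph{Wiener-Hopf factorization} $f=f_-\rr^kf_+$, where $k$ is its winding number and $f_\pm$ extend holomorphically and without zeros to the half-planes $\mathbb C^\pm$. On the unit circle the proof is very short: one divides by a power of the variable, takes the logarithm, and cuts its Fourier series in two.

The corresponding problem for $2\times2$ matrix functions leads to scalar functions on the pullback $\Gamma$ of $\dot{\mathbb R}$ to a two-sheeted Riemann surface $\Sigma$ (\cite{CSS1,CSS}). One then asks for a \emph{holomorphic $\Sigma$-factorization}
\begin{equation}\label{fact}
f=f_-\,r\,f_+ ,
\end{equation}
where $r$ is rational on $\Sigma$, and $f_\pm$ are invertible H\"older functions which extend holomorphically and without zeros to the pullbacks $\Sigma^\pm$ of $\mathbb C^\pm$. It is called \emph{special} if $r=1$.

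This notion is due to C\^amara, A.~F.~dos Santos and P.~F.~dos Santos \cite{CSS}. For $f$ with a H\"older logarithm, they obtained (\ref{fact}) with $r$ built from theta functions, and they characterized the special case. For genus 1, C\^amara and Malheiro \cite{CM} proved that every invertible H\"older function has a factorization (\ref{fact}), with formulas for $f_\pm$ and with
\[
r=r_\nu^{\,k}\,\rr^{\tilde k}S^{-l},\qquad k\in\{0,1,2,3\},\quad \tilde k\in\mathbb Z,\quad l\in\{0,1\},
\]
where $r_\nu$ and $S$ are specified rational functions of degree 2. Their proof starts from the criterion of \cite{CSS}. It uses the Behnke-Stein kernel for the outer factors, an auxiliary algebraic function to balance the indices on the two components of $\Gamma$, and integrations around the period rectangle to find the indices and the logarithmic integrals of the auxiliary functions. Analogues of the Cauchy kernel are also the basic tool in the general theory of such boundary value problems (\cite{AC,Rodin,Zv}).

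The aim of this paper is to prove that theorem, with the same middle factor, in the way one argues on the circle. Both $\Sigma^+$ and $\Sigma^-$ are annuli. Hence the additive problem consists of two linear equations for each Fourier coefficient, and only the pair for the constant term is singular. Hence also a meromorphic function in $\Sigma^\pm$ is a unit times a product of powers of linear functions, so the obstruction coming from the constant term has to be computed only for linear functions.

The ingredients are classical. Comparing Fourier coefficients on two circles is the usual way to solve the Dirichlet problem in an annulus (\cite{Villat}), and the exponential coordinate is standard in the study of bundles on a torus (see, for instance, \cite{Iena}). Our two invariants amount to the degree and the Jacobian class of the line bundle with transition function $f$, although no result on bundles is used. Basor and Pickrell \cite[Section 2]{BP} treat the additive problem on the double of any bordered surface, and remark that for planar halves the remainder can be taken locally constant; Proposition \ref{add} is an explicit case of this. The number $\beta_f$ and the functions $r_\nu$, $S$, $\alpha_\pm$ below are taken from \cite{CM}, but no result of \cite{CM} or \cite{CSS} is assumed.

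In section 2 we fix the notation and solve the additive problem. In section 3 we compute the invariants of meromorphic functions. The main theorem is proved in section 4.

The last two sections contain further consequences. In section 5 we recover the meromorphic $\Sigma$-factorization of \cite{CM}, and in section 6 we find the least degree that $r$ can have in (\ref{fact}).

\section{Preliminary Results}

\subsection{Notations}

Let $\Sigma$ be the compact Riemann surface of
\[
\tau^2=(1+\xi^2)(k_0^2+\xi^2),\qquad k_0>1,
\]
and let $\Sigma^\pm$, $\Gamma$ be the preimages of $\mathbb C^\pm$, $\dot{\mathbb R}$ under $(\xi,\tau)\mapsto\xi$. The contour $\Gamma$ has two components, $\Gamma_1$ (where $\tau>0$) and $\Gamma_2$ (where $\tau<0$). Each $\Gamma_j$ is oriented by increasing $\xi$ and contains one point $\infty_j$ over $\infty$.

By $C_\mu(\Gamma)$ we mean the algebra of functions on $\Gamma$ which are $\mu$-H\"older in local parameters. Its subalgebra $C_\mu^\pm(\Gamma)$ consists of the functions with a continuous extension to $\Sigma^\pm\cup\Gamma$ that is holomorphic in $\Sigma^\pm$; such a function lies in $\G C^\pm_\mu(\Gamma)$ exactly when its extension has no zeros. For $f\in\G C_\mu(\Gamma)$, let $n_j$ be the winding number of $f$ along $\Gamma_j$, and let $\ind_\Gamma f=n_1+n_2$.

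Let $K$, $K'$ be the complete elliptic integrals and $\sn$, $\cn$, $\dn$ the Jacobi functions of modulus $1/k_0$. Put $L=4K\mathbb Z+2iK'\mathbb Z$. Each class in $\mathbb C/L$ has one representative in
\[
\widetilde{\mathcal P}=\{x+iy:\ -2K<x\le 2K,\ -K'<y\le K'\}.
\]
We use three textbook facts. The first two (\cite{Akh}) are needed already to state the theorem of \cite{CM}. The third (\cite[Ch.~III, \S13]{Zyg}) is needed already on the circle.

\begin{itemize}
\item \emph{Uniformization.} The map $\sigma(u)=(i\sn u,\ k_0\cn u\dn u)$ induces a conformal bijection $\mathbb C/L\to\Sigma$, with $k_0\,d\xi/\tau=i\,du$. It takes the strip $0<\pm\re u<2K$ onto $\Sigma^\pm$, and the oriented segments $[iK',-iK']$ and $[2K-iK',2K+iK']$ onto $\Gamma_1$ and $\Gamma_2$, their endpoints going to $\infty_1$ and $\infty_2$. Moreover $\sigma(\pm K)=(\pm i,0)$ and $\sigma(K+iK')=(ik_0,0)$.

\item \emph{Abel's theorem.} A divisor $\sum d_j\,\sigma(u_j)$ is the divisor of a rational function on $\Sigma$ if and only if $\sum d_j=0$ and $\sum d_ju_j\in L$.

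\item \emph{Privalov's theorem.} If $c_n$ are the Fourier coefficients of a $\mu$-H\"older function on the unit circle, then $\sum_{n>0}c_nz^n$ extends continuously to $|z|\le1$, with $\mu$-H\"older boundary values.
\end{itemize}

Now put $h=e^{-2\pi K/K'}<1$ and
\[
z_\pm(\sigma(u))=e^{-\pi u/K'}\qquad(0\le\pm\re u\le2K).
\]
Then $z_+$ maps $\Sigma^+\cup\Gamma$ conformally onto $h\le|z|\le1$, and $z_-$ maps $\Sigma^-\cup\Gamma$ conformally onto $1\le|z|\le h^{-1}$. We parametrize both $\Gamma_1$ and $\Gamma_2$ by $t=e^{i\theta}$, where $\theta=-\pi\operatorname{Im}u/K'$, so that
\begin{equation}\label{bdry}
z_\pm=t\quad\text{on }\Gamma_1,\qquad z_\pm=h^{\pm1}t\quad\text{on }\Gamma_2 .
\end{equation}
Here $\theta$ runs from $-\pi$ to $\pi$ along $\Gamma_1$, and from $\pi$ to $-\pi$ along $\Gamma_2$. Consequently every $f\in\G C_\mu(\Gamma)$ can be written as
\begin{equation}\label{ab}
f=t^{n_1}e^{a(t)}\quad\text{on }\Gamma_1,\qquad f=t^{-n_2}e^{b(t)}\quad\text{on }\Gamma_2,
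\end{equation}
where $a$ and $b$ are $\mu$-H\"older on the unit circle, each unique up to a constant in $2\pi i\mathbb Z$. Their Fourier coefficients will be denoted by $a_n$ and $b_n$.

\subsection{The additive problem}

\begin{prop}\label{add}
For $\mu$-H\"older functions $a$, $b$ on the unit circle, the series
\begin{equation}\label{g}
g_\pm=\frac{a_0}{2}+\sum_{n\ne0}\frac{a_n-h^{\pm n}b_n}{1-h^{\pm2n}}\;z_\pm^{\,n}
\end{equation}
define functions $g_\pm\in C_\mu^\pm(\Gamma)$, and
\begin{equation}\label{sum}
g_++g_-=a\quad\text{on }\Gamma_1,\qquad g_++g_-=b+a_0-b_0\quad\text{on }\Gamma_2 .
\end{equation}
\end{prop}

\begin{proof}
Let $x_n^\pm$ be the coefficient of $z_\pm^n$ in (\ref{g}). Since $a_n$ and $b_n$ are bounded, we have $x_n^+=a_n+O(h^n)$ and $x^+_{-n}=h^nb_{-n}+O(h^{2n})$ as $n\to+\infty$. Thus $g_+$ differs from
\[
\sum_{n>0}a_nz_+^n+\sum_{n>0}b_{-n}(h/z_+)^n
\]
by a Laurent series converging in the larger annulus $h^2<|z_+|<h^{-1}$. By Privalov's theorem, $g_+\in C_\mu^+(\Gamma)$. The series $g_-$ has the same form in terms of $1/z_-$, $a_{-n}$, $b_{-n}$, so $g_-\in C^-_\mu(\Gamma)$. Finally, $x_n^\pm$ solve the system
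\[
x_n^++x_n^-=a_n,\qquad h^nx_n^++h^{-n}x_n^-=b_n\qquad(n\neq0),
\]
and $x_0^++x_0^-=a_0$. By (\ref{bdry}), the two sides of each equality in (\ref{sum}) have the same Fourier coefficients.
\end{proof}

\section{Invariants of meromorphic functions}

The remainder $a_0-b_0$ in (\ref{sum}) is, up to a constant factor, the number $\beta_f$ of \cite{CM}. Indeed, (\ref{ab}) gives the branches $in_1\theta+a$ and $-in_2\theta+b$ of $\log f$, continuous off $\infty_1$ and $\infty_2$, and $k_0\,d\xi/\tau=(K'/\pi)\,d\theta$ on $\Gamma$. Therefore
\begin{equation}\label{beta}
\beta_f:=\frac{k_0}{2\pi}\int_\Gamma\frac{\log f}{\tau}\,d\xi=\frac{K'}{\pi}(a_0-b_0).
\end{equation}
A change of branches adds an element of $2iK'\mathbb Z$ to $\beta_f$.

\begin{defn}
For $f\in\G C_\mu(\Gamma)$, let
\[
J(f)=\beta_f+(n_2-n_1)K+(n_1+n_2)\,iK'\ \in\ \mathbb C/L .
\]
\end{defn}

Both $\ind_\Gamma$ and $J$ take products to sums. The terms added to $\beta_f$ are chosen so that the following form of Jensen's formula holds.

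\begin{thm}\label{jensen}
Suppose that $f\in\G C_\mu(\Gamma)$ has a meromorphic extension to $\Sigma^\pm$, continuous up to $\Gamma$, with divisor $\sum d_j\,\sigma(u_j)$ in $\Sigma^\pm$. Then
\[
\ind_\Gamma f=\pm\sum d_j,\qquad J(f)=\pm\sum d_j(u_j-K).
\]
\end{thm}

\begin{proof}
The function $f$ is an element of $\G C^\pm_\mu(\Gamma)$ times a finite product of integer powers of functions $z_+-c$ (for $\Sigma^+$) or $1-c/z_-$ (for $\Sigma^-$), where $c=e^{-\pi u/K'}$ and $0<\pm\re u<2K$. It suffices to treat each of these factors.

An element of $\G C^\pm_\mu(\Gamma)$ has the form $z_\pm^me^{g}$, with $m\in\mathbb Z$ and $g$ holomorphic in the annulus and continuous on its closure. Since $g$ has the same mean on both boundary circles, we can take $a_0-b_0=\mp m\log h$. Hence $n_1=m=-n_2$, $\beta_f=\pm2mK$, and $J(f)=0$.

For the linear factors we have
\[
\begin{array}{c|c|c|c|c}
f&\text{on }\Gamma_1&\text{on }\Gamma_2&(n_1,n_2)&\beta_f\\ \hline
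z_+-c& t\,(1-c/t)&-c\,(1-ht/c)&(1,0)&u-iK'\\
1-c/z_-&-ct^{-1}(1-t/c)&(1-ch/t)&(-1,0)&-u+iK'
\end{array}
\]
because each bracket is of the form $1-wt^{\pm1}$ with $|w|<1$, and so has a logarithm of mean zero, while $\log(-c)=-\pi u/K'+i\pi$. Thus $J(f)=u-K$ in the first case and $J(f)=-(u-K)$ in the second.
\end{proof}

We apply this to the rational functions of \cite{CM}. Let $S$ be a rational function with divisor $2\sigma(-K/5)-\sigma(K)-\sigma(-7K/5)$, and let
\[
r_\nu=\nu+r_0,\qquad r_0=\frac{\tau}{(\xi+i)(\xi-ik_0)}\qquad(\nu\in\mathbb C).
\]
The only poles of $r_\nu$ are simple ones at the branch points $\sigma(-K)\in\Sigma^-$ and $\sigma(K+iK')\in\Sigma^+$. So for $\gamma\notin L$ with $|\re\gamma|<K$ we may define
\begin{equation}\label{nu}
\nu(\gamma)=-r_0\bigl(\sigma(K+iK'+\gamma)\bigr).
\end{equation}

\begin{cor}\label{values}
The functions $\rr$, $S$ and $r_{\nu(\gamma)}$ belong to $\G C_\mu(\Gamma)$, and the pair $(\ind_\Gamma,J)$ takes on them the values $(2,0)$, $(-1,0)$ and $(0,\gamma)$, respectively.
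\end{cor}

\begin{proof}
One zero of $r_{\nu(\gamma)}$ is $\sigma(K+iK'+\gamma)\in\Sigma^+$. By Abel's theorem the other is $\sigma(-K-\gamma)\in\Sigma^-$. Hence none of the three functions has a zero or a pole on $\Gamma$, and their divisors in $\Sigma^+$ are $2\sigma(K)$, $-\sigma(K)$ and $\sigma(K+iK'+\gamma)-\sigma(K+iK')$. Now apply Theorem \ref{jensen}.
\end{proof}

\section{Holomorphic $\Sigma$-factorization}

We begin with the special case.

\begin{thm}\label{special}
A function $f\in\G C_\mu(\Gamma)$ has a special $\Sigma$-factorization if and only if $\ind_\Gamma f=0$ and $J(f)=0$, that is,
\begin{equation}\label{crit}
n_1+n_2=0,\qquad\beta_f=2n_1K\mod L .
\end{equation}
In that case choose $a$ in (\ref{ab}) so that $\beta_f$ is real. Then $f=f_-f_+$ with
\begin{equation}\label{outer}
f_\pm=z_\pm^{\,m_\pm}\exp g_\pm,\qquad m_\pm=\frac{n_1}{2}\pm\frac{\beta_f}{4K},
\end{equation}
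and $g_\pm$ given by (\ref{g}). The factors are unique up to reciprocal constants.
\end{thm}

\begin{proof}
By Theorem \ref{jensen}, both invariants vanish on $\G C^+_\mu(\Gamma)$ and on $\G C^-_\mu(\Gamma)$, so (\ref{crit}) is necessary.

If (\ref{crit}) holds, then $m_\pm$ are integers, and $f_\pm\in\G C_\mu^\pm(\Gamma)$ by Proposition \ref{add}. We have $m_++m_-=n_1=-n_2$ and $h^{m_+-m_-}=e^{-\pi\beta_f/K'}=e^{b_0-a_0}$. Thus (\ref{bdry}) and (\ref{sum}) give
\[
f_-f_+=t^{n_1}e^{a}=f\quad\text{on }\Gamma_1,\qquad
f_-f_+=e^{b_0-a_0}\,t^{-n_2}\,e^{b+a_0-b_0}=f\quad\text{on }\Gamma_2 .
\]

If $\tilde f_-\tilde f_+$ is another special factorization of $f$, then $\tilde f_+/f_+=f_-/\tilde f_-$ extends holomorphically to $\Sigma$ by Morera's theorem, and so is constant.
\end{proof}

The main theorem follows by matching the two invariants.

\begin{thm}[C\^amara and Malheiro]\label{main}
Every $f\in\G C_\mu(\Gamma)$ has a holomorphic $\Sigma$-factorization. More precisely, write $\ind_\Gamma f=2\tilde k+l$ with $\tilde k\in\mathbb Z$ and $l\in\{0,1\}$, let $\tilde\beta\in\widetilde{\mathcal P}$ represent $J(f)$, and put
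\begin{equation}\label{k}
k=\begin{cases}
0&\text{if }\tilde\beta=0,\\
1&\text{if }\tilde\beta\ne0\text{ and }|\re\tilde\beta|<K,\\
2&\text{if }K\le|\re\tilde\beta|<2K,\\
3&\text{if }\re\tilde\beta=2K.
\end{cases}
\end{equation}
Let $\nu=\nu(\tilde\beta/k)$ if $k\ne0$, and read $r_\nu^k$ as $1$ if $k=0$. Then
\[
f=f_-\,r\,f_+,\qquad r=r_\nu^{\,k}\,\rr^{\tilde k}S^{-l},
\]
where $f_\pm\in\G C^\pm_\mu(\Gamma)$ are given by (\ref{outer}) applied to $f/r$.
\end{thm}

\begin{proof}
If $k\neq0$, then $\tilde\beta/k\notin L$ and $|\re\tilde\beta/k|<K$, so $\nu$ is defined. By Corollary \ref{values}, $\ind_\Gamma r=2\tilde k+l=\ind_\Gamma f$ and $J(r)=\tilde\beta=J(f)$. Hence Theorem \ref{special} applies to $f/r$.
\end{proof}

Theorems \ref{jensen} and \ref{special} in fact describe all the possible middle factors.

\begin{cor}\label{all}
Let $f\in\G C_\mu(\Gamma)$, and let $r$ be rational, without zeros or poles on $\Gamma$, with divisor $\sum d_j\,\sigma(u_j)$ in $\Sigma^+$. Then $r$ is the middle factor of a holomorphic $\Sigma$-factorization of $f$ if and only if
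\[
\sum d_j=\ind_\Gamma f,\qquad\sum d_j(u_j-K)=J(f)\mod L .
\]
In particular $r_0=r_{\nu(iK')}$ is a middle factor if and only if $n_1+n_2=0$ and $\beta_f=2n_1K+iK'$ modulo $L$.
\end{cor}

\begin{rem}
These statements cover section 4 of \cite{CM}. Theorem \ref{special} gives the criteria of Theorems 4.1 and 4.5 there, and Corollary \ref{all} contains Corollary 4.3 and Remark 4.6. When $n_1=n_2=0$ we have $J(f)=\beta_f$ and $r=r_\nu^k$, and Theorem \ref{main} is their Theorem 4.2. In general it is their Theorem 4.4, with the middle factor constructed in its proof. The auxiliary function used in that proof differs from $f$ by powers of $\rr$ and $S$ and by an element of $\G C_\mu^+(\Gamma)$, none of which changes $J$.

One sign differs. In \cite[Theorem 3.5]{CM} the zero of $r_\nu$ in $\Sigma^-$ is placed at $\sigma(-K+\gamma)$, which replaces $\nu$ by $-\nu$. With $\beta_f$ as in (\ref{beta}), the sign must be that of (\ref{nu}). As an independent check, let $\kappa=2k_0/(1+k_0)$. Expanding $\log(\nu+r_0)$ in (\ref{beta}) gives $\beta_{r_\nu}\sim\kappa/\nu$ as $\nu\to\infty$, while $\nu(\gamma)=-r_0(\sigma(-K-\gamma))\sim\kappa/\gamma$ as $\gamma\to0$.
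\end{rem}

\begin{rem}
The series (\ref{g}) can be summed as Cauchy integrals in the original variables. If $g=g_++g_-$ is the known function (\ref{sum}), then in $\Sigma^\pm$
\[
g_\pm(\xi,\tau)=\pm\frac1{4\pi i}\int_\Gamma\left(\frac{\xi+i}{\xi_0+i}+\frac{\tau}{\tau_0}\right)\frac{g(\xi_0,\tau_0)}{\xi_0-\xi}\,d\xi_0\ \mp\ g_-(-i,0).
\]
To see this, split $g_\pm=E_\pm(\xi)+\tau O_\pm(\xi)$ into its even and odd parts in $\tau$. The functions $E_\pm$ and $(\xi\pm i)^2O_\pm$ are holomorphic and bounded in $\mathbb C^\pm$. Adding the contributions of $\Gamma_1$ and $\Gamma_2$ turns the integral term into
\[
\pm\frac{\xi+i}{2\pi i}\int_{\mathbb R}\frac{(E_++E_-)(\xi_0)\,d\xi_0}{(\xi_0+i)(\xi_0-\xi)}
\ \pm\ \frac{\tau}{2\pi i}\int_{\mathbb R}\frac{(O_++O_-)(\xi_0)\,d\xi_0}{\xi_0-\xi},
\]
which equals $E_\pm(\xi)\pm E_-(-i)+\tau O_\pm(\xi)$ by residues. The constants $\mp g_-(-i,0)$ cancel in $f_-f_+$ and may be omitted.
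\end{rem}

\section{Meromorphic $\Sigma$-factorization}

In \cite[Section 5]{CM} the exponent $k$ is lowered by allowing the outer factors a pole. Let $C=\sqrt{(1+k_0)/2}$, and let $\rho_\pm$ be the branch of $\sqrt{(\xi\pm i)(\xi\pm ik_0)}$ which is holomorphic off $[\mp i,\mp ik_0]$ and has $\rho_\pm(0)=\pm i\sqrt{k_0}$. The function
\[
\alpha_\pm=C+\frac{\tau}{(\xi\mp i)\rho_\pm}
\]
is meromorphic near $\Sigma^\pm\cup\Gamma$, and $(\alpha_\pm-C)^2=(\xi\mp ik_0)/(\xi\mp i)$. The last fraction equals $C^2$ only at $\xi=\mp i$. So $\alpha_\pm$ has no zeros in $\Sigma^\pm\cup\Gamma$, and its only pole there is a simple one at $\sigma(\pm K)$. By Theorem \ref{jensen},
\begin{equation}\label{alpha}
\ind_\Gamma\alpha_\pm=\mp1,\qquad J(\alpha_+)=0,\qquad J(\alpha_-)=2K .
\end{equation}
This yields Theorems 5.1, 5.4 and 5.5 of \cite{CM}.

\begin{thm}
Let $f$, $\tilde k$, $l$ be as in Theorem \ref{main}. Take the least $\varepsilon\in\{0,1\}$ such that the representative $\tilde\beta\in\widetilde{\mathcal P}$ of $J(f)-2(l+\varepsilon)K$ satisfies $|\re\tilde\beta|\le K$, and define $k\le2$ and $\nu$ from this $\tilde\beta$ as in that theorem. Then
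\[
f=(F_-\alpha_-^{\varepsilon})\,\alpha_-^{\,l}\,\rr^{\tilde k}r_\nu^{\,k}\,(\alpha_+^{\varepsilon}F_+),\qquad F_\pm\in\G C^\pm_\mu(\Gamma).
\]
An $M$-special factorization, that is, one of the form $f=(F_-\alpha_-)(\alpha_+F_+)$, exists if and only if $n_1+n_2=0$ and $\beta_f=2(n_1+1)K$ modulo $L$.
\end{thm}

\begin{proof}
By (\ref{alpha}) and Corollary \ref{values}, both invariants vanish on the quotient of $f$ by $\alpha_-^{l+\varepsilon}\alpha_+^\varepsilon\rr^{\tilde k}r_\nu^k$, so (\ref{outer}) provides $F_\pm$. The last assertion is Theorem \ref{special} for $f/(\alpha_-\alpha_+)$.
\end{proof}

\section{Middle factors of least degree}

The degree of a rational function on $\Sigma$ is its number of poles, counted with multiplicity. As stressed in \cite{CM}, a Riemann-Hilbert problem with coefficient $f$ is easier to solve when $r$ has few zeros and poles. Corollary \ref{all} gives the exact minimum.

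\begin{thm}\label{least}
Suppose that $f\in\G C_\mu(\Gamma)$ has no special $\Sigma$-factorization. Let $N=\ind_\Gamma f$ and $x=|\re\tilde\beta|$, where $\tilde\beta\in\widetilde{\mathcal P}$ represents $J(f)$. The least degree of $r$ in (\ref{fact}) is
\[
\begin{cases}
3&\text{if }|N|=1\text{ and }x=K,\\
4&\text{if }|N|\in\{0,2\}\text{ and }x=2K,\\
\max(2,|N|)&\text{otherwise.}
\end{cases}
\]
\end{thm}

\begin{proof}
List the zeros and poles of a middle factor in $\Sigma^\pm$, with multiplicity, as $\sigma(\pm K+v_j^\pm)$, where $1\le j\le p_\pm$ and $|\re v_j^\pm|<K$. Put $d_j^\pm=1$ for a zero and $d_j^\pm=-1$ for a pole. The degree is $(p_++p_-)/2$. Since $r$ and $f$ have the same invariants, Theorem \ref{jensen} gives $\sum d_j^\pm=\pm N$ and
\[
\sum d_j^+v_j^+=J(f),\qquad\sum d_j^-v_j^-=-J(f)-2NK\mod L .
\]
Conversely, any data satisfying these relations define a principal divisor by Abel's theorem. By Corollary \ref{all} they give a middle factor, of degree at most $(p_++p_-)/2$.

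Neither $p_+$ nor $p_-$ can vanish, since that would force $N=0$ and $J(f)=0$. For $p\ge1$ and fixed signs, the sums $\sum_{j\le p}d_jv_j$ fill the strip $|\re v|<pK$. The relations can therefore be satisfied exactly when
\[
p_\pm\ge|N|,\qquad p_\pm\equiv N\pmod 2,\qquad p_\pm K>x_\pm,
\]
where $x_+=x$, and $x_-$ equals $x$ for even $N$ and $2K-x$ for odd $N$. If $|N|\ge3$, the least solution is $p_\pm=|N|$. If $|N|\in\{0,2\}$, it is $p_\pm=2$ for $x<2K$ and $p_\pm=4$ for $x=2K$. If $|N|=1$, it is $(p_+,p_-)=(1,3)$, $(3,3)$ or $(3,1)$ according as $x<K$, $x=K$ or $x>K$.
\end{proof}

Thus for $N=0$ the factors $r_\nu^2$ and $r_\nu^3$ of Theorem \ref{main}, of degrees 4 and 6, can be replaced by factors of degrees 2 and 4.

\medskip

\emph{Example.} The function $f=\exp\bigl(s\tau/(\xi^2+1)\bigr)$, $s\in\mathbb R$, appears in \cite[Section 6]{CM} in connection with Lax equations. Here $n_1=n_2=0$, and (\ref{beta}) gives $J(f)=k_0s$. So $f$ has a special $\Sigma$-factorization when $k_0s\in4K\mathbb Z$. The least degree of a middle factor is 4 when $k_0s\in2K+4K\mathbb Z$, and 2 for all other $s$.

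\end{document}
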